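\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb}
\def\leq{\leqslant}
\def\geq{\geqslant}
\newtheorem{thm}{Theorem}
\newtheorem{claim}{Claim}
\newtheorem{cor}{Corollary}
\newcommand{\Sd}{\mathcal S_d}
\newcommand{\Ad}{\mathcal A_d}
\newcommand{\tS}{\widetilde{\mathcal S}_d}
\newcommand{\tA}{\widetilde{\mathcal A}_d}
\newcommand{\ta}{\widetilde\alpha}
\newcommand{\HUR}{\mathrm{HUR}_{d,t}^{\mathcal S_d}(\mathbb P^1)}

\begin{document}

\title[Irreducible components of Hurwitz spaces]
{Irreducible components of Hurwitz spaces with almost linearly many branch points}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\HUR$ be the Hurwitz space of $d$-sheeted coverings of the line with Galois group $\Sd$ and monodromy type $t$. Kulikov proved that it is irreducible if $t$ contains, at least exponentially many times, the class of an odd permutation with two or more fixed points. We prove that $d(\log d)^{O(1)}$ branch points in total are enough, with arbitrary local monodromies, none of which has to be repeated. The space then has one or two components, according to an explicit rule. We also show that Kulikov's constant cannot be made independent of $d$: for some classes it exceeds $\log_{12}d$.
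\end{abstract}

\maketitle

\section*{Introduction}

The subject of this article is the main theorem of Kulikov's paper \cite{K2}. We start with the notation of \cite{K1} and \cite{K2}, which we need only for the symmetric group $\Sd$. Throughout, $d\geq5$, $\Ad$ is the alternating group, permutations act on the right, $g^h=h^{-1}gh$, $[g,h]=g^{-1}g^h$, and $\log=\log_2$.

The {\it factorization semigroup} $\Sigma_d$ has generators $x_g$, $1\neq g\in\Sd$, called letters, and defining relations
\begin{equation}\label{rel}
x_g\cdot x_h=x_h\cdot x_{g^h},
\end{equation}
called Hurwitz moves. We allow the empty word. An element $s=x_{g_1}\cdots x_{g_n}$ has a {\it length} $ln(s)=n$, a {\it product} $\alpha(s)=g_1\cdots g_n$, and a group $G_s=\langle g_1,\dots,g_n\rangle$. Its {\it type} $\tau(s)$ is the formal sum of the conjugacy classes of $g_1,\dots,g_n$. We call $s$ {\it full} if $G_s=\Sd$, and we write $s^h$ for the result of conjugating all letters of $s$ by $h$.

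Let $C$ be the class of an odd permutation with $f_C\geq2$ fixed points. Theorem 1 of \cite{K2} provides a constant $N_C$ such that a full element with at least $N_C$ letters from $C$ is determined by its type and product. The bound for $N_C$ given there exceeds both $3^{d-3}$ and $|C|$. Our aim is to make this bound almost linear in $d$, and to count all the letters instead of those in one class.

One more invariant is needed for this. Let $\tS$ be one of Schur's double covers of $\Sd$, and let $\tA\subset\tS$ be the spin double cover of $\Ad$. A class of $\Sd$ is {\it split} if its preimage consists of two classes of $\tS$. By a theorem of Schur, this happens exactly when all cycle lengths are odd, or the class is odd and its cycle lengths, fixed points included, are distinct. Over each split class we fix one of the two classes; over the $3$-cycles we take the elements of order $3$. If all classes in $\tau(s)$ are split, the product $\ta(s)\in\tS$ of the chosen lifts of the letters is well defined. It is the {\it lifting invariant} of Fried and Serre.

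We say that a type $t$ is {\it compatible} with $g\in\Sd$ if the number of odd classes in $t$, counted with multiplicities, is positive and has the parity of $g$. This is necessary for the existence of a full element of type $t$ with product $g$. Finally, let $\Delta_d$ be the largest diameter of a connected undirected Cayley graph of $\Ad$, and put
$$L_d=d\,\log d\,(\log\Delta_d)^2 .$$

\begin{thm}\label{main}
Let $t$ be a type of length at least $1000L_d$ which is compatible with $g\in\Sd$. If $t$ contains a nonsplit class, then there is exactly one full element $s$ with $\tau(s)=t$ and $\alpha(s)=g$. Otherwise there are exactly two, and they are distinguished by $\ta(s)$.
\end{thm}

Helfgott and Seress \cite{HS} proved that $\log\Delta_d=O((\log d)^4\log\log d)$. Hence
$$L_d=O\bigl(d(\log d)^9(\log\log d)^2\bigr).$$
The recent bound $\Delta_d=d^{O(1)}$ of Buci\'c, He and Ku\v cer\'ak \cite{BHK} improves this to $L_d=O(d(\log d)^3)$. Neither estimate is used in the proofs below.

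An odd class with $f_C\geq2$ is nonsplit, so we obtain

\begin{cor}\label{cor}
In Theorem {\rm 1} of \cite{K2} one can take $N_C=\lceil1000L_d\rceil$. The same holds for every nonsplit class $C$, even or odd.
\end{cor}

For the class of transpositions the better value $3(d-1)$ is given in \cite{K1}. For an arbitrary finite group, the classification by a lifting invariant, when every class is repeated sufficiently often, is the Conway--Parker theorem; see \cite{FV}, \cite{K3}, \cite{Lo}, \cite{Wo}. The resulting number of components for $\Sd$ was computed in \cite{BK}, and stabilization in the direction of a single class is studied in \cite{LL}. So the alternative ``one or two'' is the expected one, and what is new in Theorem \ref{main} is its range. The Conway--Parker argument begins by finding equal letters with the pigeonhole principle, which takes more than $|C|$ letters from a class $C$. In Theorem \ref{main}, for large $d$, all the letters may belong to different classes.

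The following theorem takes the place of the pigeonhole principle.

\begin{thm}\label{div}
Let $s$ be a full element with $ln(s)\geq800L_d$, and let $g$ be any permutation whose class occurs in $\tau(s)$. Then $s=x_g\cdot s'$ for some $s'$ with $G_{s'}\supset\Ad$.
\end{thm}

Its proof combines two classical ideas. One is the growth of sets of subproducts, as in \cite{ER} and \cite{BS}. The other is that the commutator of two small elements is much smaller, as in the proofs of Jordan's theorem and of Gleason's lemmas (see \cite{T}). To deduce Theorem \ref{main} we let blocks of letters play the role of $3$-cycles. This is modelled on Theorem 2 of \cite{K2}, where blocks play the role of transpositions.

Let $\HUR$ be the Hurwitz space of $d$-sheeted coverings of $\mathbb P^1$ with Galois group $\Sd$ and monodromy type $t$. By \cite{K1}, its irreducible components correspond bijectively to the full elements of type $t$ with product $1$. Thus Theorem \ref{main} implies

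\begin{thm}\label{hur}
Suppose that $t$ prescribes at least $1000L_d$ branch points, and that the number of odd local monodromies is even and positive. Then $\HUR$ is nonempty. It is irreducible if $t$ contains a nonsplit class, and it has exactly two irreducible components otherwise.
\end{thm}

By the Riemann--Hurwitz formula, the space is empty if $t$ consists of $2d-4$ transpositions. So the bound in Theorems \ref{main} and \ref{hur} is optimal up to a power of $\log d$. This example concerns existence. The next theorem shows that uniqueness also requires an unbounded number of branch points, even under the hypotheses of \cite{K2}.

\begin{thm}\label{low}
For infinitely many $d$ there are an odd class $C\subset\Sd$ with $f_C\geq2$, a class $C'$, and an integer $m>\log_{12}d$ such that $\HUR$ is reducible for $t=mC+C'$. In particular, $N_C>\log_{12}d$.
\end{thm}

We do not know whether the logarithms in Theorem \ref{main} can be removed. For uniqueness alone, the true threshold remains undetermined between $\log d$ and $d(\log d)^{O(1)}$.

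\section{Proof of Theorem \ref{div}}

It follows from (\ref{rel}) that
\begin{equation}\label{comm}
s_1\cdot s_2=s_2\cdot s_1^{\alpha(s_2)}=s_2^{\alpha(s_1)^{-1}}\cdot s_1 .
\end{equation}
So a letter can be moved unchanged in either direction, at the cost of conjugating the letters it passes. In particular, the left and right divisors of $s$ are the same, and every subsequence of a word representing $s$ is a divisor of $s$. Put
\begin{align*}
Q(s)&=\{g\mid x_g\text{ divides }s\},\\
R(s)&=\{g\mid s=s'\cdot x_g\text{ for some $s'$ with }G_{s'}=G_s\}.
\end{align*}
If $r$ divides $s$, then $Q(r)\subset Q(s)$ and $R(r)\subset R(s)$. If $s$ is full, then $Q(r)\subset R(s\cdot r)$ for every $r$. For a word $u=x_{g_1}\cdots x_{g_n}$ let
$$D(u)=\{g_1^{e_1}\cdots g_n^{e_n}\mid e_1,\dots,e_n\in\{0,1\}\}$$
be the set of its subproducts. Each $h\in D(u)$ is the product of a left divisor of $u$, so (\ref{comm}) gives
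\begin{equation}\label{push}
a^h\in Q(r\cdot u)\qquad\text{for all } a\in Q(r),\ h\in D(u).
\end{equation}

In this section $\ell=\log d!$ and $j=\lfloor\log\Delta_d\rfloor+1$. Since $\Delta_d\geq 2$, we have $j\geq2$ and $j^2\ell\leq4L_d$.

\begin{claim}\label{gen}
If $s$ is full and $ln(s)>\ell$, then the group $H=\langle R(s)\rangle$ contains $\Ad$.
\end{claim}

\begin{proof}
Let $w$ be a shortest divisor of $s$ with $ln(w)>\log|G_w|$. It exists and is nonempty. We first show that $K=\langle R(w)\rangle$ is equal to $G_w$. Moving to the left the letters which lie in $K$, we write $w=w_0\cdot x_{h_1}\cdots x_{h_e}$ with $G_{w_0}\subset K$ and all $h_i\notin K$. No $h_i$ belongs to $\langle G_{w_0},h_1,\dots,h_{i-1}\rangle$, for otherwise $h_i\in R(w)$. Hence $|G_w|\geq2^e|G_{w_0}|$, and so $ln(w_0)>\log|G_{w_0}|$. By minimality $e=0$, that is, $K=G_w$. It follows that $G_v\subset H$ for every conjugate $v$ of $w$ which divides $s$.

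Next we prove the following by induction on $n$. For every factorization $s=v\cdot x_{g_1}\cdots x_{g_m}$ in which $v$ is a conjugate of $w$, and for all indices $i_1,\dots,i_n$,
\begin{equation}\label{ind}
G_v^{\,p_{i_1}\cdots p_{i_n}}\subset H,\qquad\text{where } p_i=g_1\cdots g_i .
\end{equation}
The case $n=0$ has just been proved. Let $n\geq1$, and put $i=i_1$, $v'=v^{p_i}$, $a=\alpha(v)$, $b=\alpha(v')=a^{p_i}$. By (\ref{comm}),
$$s=v'\cdot(x_{g_1}\cdots x_{g_i})^b\cdot x_{g_{i+1}}\cdots x_{g_m}.$$
This settles the case $n=1$. The partial products of the new factorization are
\begin{equation}\label{pref}
p'_k=b^{-1}p_kb\quad(k\leq i),\qquad p'_k=b^{-1}ap_k\quad(k>i).
\end{equation}
Let $n\geq2$. Put $q_k=p_{i_k}\cdots p_{i_n}$ and $q'_k=p'_{i_k}\cdots p'_{i_n}$, with $q_{n+1}=q'_{n+1}=1$. By the inductive assumption, $a^{q_k}\in H$ for $k\geq2$, and $b^{q_k}=a^{p_iq_k}\in H$ for $k\geq3$. In other words, $aq_kH=q_kH$ for $k\geq2$, and $bq_kH=q_kH$ for $k\geq3$. Using (\ref{pref}) we obtain successively
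$$q'_kH=b^{-1}q_kH,\qquad k=n+1,n,\dots,2.$$
The inductive assumption for the new factorization gives $G_{v'}^{\,q'_2}\subset H$. Since $b\in G_{v'}$, it follows that $G_{v'}^{\,q_2}\subset H$, which is (\ref{ind}).

Now take a factorization with $v=w$. Every element of the finite group $P=\langle g_1,\dots,g_m\rangle$ is a product of elements $p_i$. So $H$ contains the subgroup generated by all $G_w^{\,p}$, $p\in P$. This subgroup is nontrivial and is normalized by $\langle G_w,P\rangle=\Sd$. Therefore it contains $\Ad$.
\end{proof}

We need iterated commutators all of whose intermediate values are short words. For $r\in\Sigma_d$ and $Q=Q(r)$ define
$$T_1(r)=Q^{-1}Q,\qquad T_{n+1}(r)=\{[e,k]\mid e\in Q,\ k\in T_n(r)\}\cap Q^{-1}Q .$$

\begin{claim}\label{com}
If $s$ is full and $ln(s)>2\ell+j$, then $s=s'\cdot r$, where $s'$ is full and $T_j(r)$ generates $\Ad$.
\end{claim}

\begin{proof}
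Start with $s'=s$ and $r$ empty. As long as $ln(s')>\ell$, Claim \ref{gen} allows the following step. Given a subgroup $K\not\supset\Ad$, we split off from $s'$ a letter $x_b$ with $b\notin K$, so that $s'$ remains full, and we replace $r$ by $x_b\cdot r$. Since $x_b\cdot r=r^{b^{-1}}\cdot x_b$, the set $T_n(x_b\cdot r)$ contains both $T_n(r)$ and $T_n(r)^{b^{-1}}$.

In two steps we obtain two different letters, and hence a nontrivial element of $T_1(r)$. Suppose that $1\neq k=c^{-1}c'\in T_n(r)$, where $c,c'\in Q(r)$. Take for $K$ the centralizer of $c'c^{-1}$. Then $b^c$ and $b^{c'}$ are different elements of $Q(x_b\cdot r)$, and
$$1\neq(b^c)^{-1}b^{c'}=[b^c,k]\in T_{n+1}(x_b\cdot r).$$
Thus after $j+1$ steps $\langle T_j(r)\rangle$ is a nontrivial subgroup of $\Ad$. If it is a proper subgroup, then its normalizer does not contain the simple group $\Ad$. Taking this normalizer for $K$, we enlarge $\langle T_j(r)\rangle$. This can happen at most $\ell$ times, so the inequality $ln(s')>\ell$ holds before every step.
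\end{proof}

\begin{claim}\label{half}
If $s$ is full and $ln(s)\geq33j^2\ell$, then $s=s_0\cdot u$, where $s_0$ is full, $u$ is a word of length at most $32j^2\ell$, and $D(u)$ contains more than half of one of the two cosets of $\Ad$.
\end{claim}

\begin{proof}
Put $\varepsilon=1/(32j)$. Every full element can be written as $s'\cdot u$, where $s'$ is full, $ln(u)\leq\ell/\varepsilon$, and
\begin{equation}\label{fol}
|gD(u)\setminus D(u)|\leq\varepsilon|D(u)|\qquad\text{for all } g\in R(s').
\end{equation}
Indeed, start with $u$ empty. If some $g\in R(s')$ violates (\ref{fol}), transfer $x_g$ from the end of $s'$ to the beginning of $u$, keeping $s'$ full. This multiplies $|D(u)|$ by more than $1+\varepsilon\geq2^\varepsilon$, so it can be done at most $\ell/\varepsilon$ times.

Applying this $j$ times, we get $s=s_0\cdot u_1\cdots u_j$, where $s_0$ is full and each $u_i$ satisfies (\ref{fol}) with $s'=s_0\cdot u_1\cdots u_{i-1}$. The word $u=u_1\cdots u_j$ has length at most $32j^2\ell$. Hence $ln(s_0)\geq j^2\ell>2\ell+j$. By Claim \ref{com}, $s_0=s_0'\cdot r$, where $s_0'$ is full and $T_j(r)$ generates $\Ad$.

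We work in the real group algebra of $\Sd$ with the norm $\|\sum c_gg\|=\sum|c_g|$. Let $\mu_i$ be the uniform probability measure on $D(u_i)$, and put $E_i=D(u_1\cdots u_{i-1})$. Let $B_m$ be the set of products of at most $m$ elements of $Q(r)\cup Q(r)^{-1}$. For $a\in Q(r)$ and $h\in E_i$ we have, by (\ref{push}),
$$a^h\in Q(r\cdot u_1\cdots u_{i-1})\subset R(s_0\cdot u_1\cdots u_{i-1}),$$
so $\|(a^h-1)\mu_i\|\leq2\varepsilon$ by (\ref{fol}). If $g\in B_m$, then $a^g\in B_{2m+1}$, and the triangle inequality gives
$$\|(a-1)gh\mu_i\|=\|((a^g)^h-1)\mu_i\|\leq(4m+2)\varepsilon .$$
Consequently, if $a\in Q(r)$ and $\varphi$ is supported in $B_mE_i$, where $m\leq2j-2$ and $i\leq j$, then
\begin{equation}\label{one}
\|(a-1)\varphi\mu_i\|\leq\tfrac14\|\varphi\| .
\end{equation}

We show by induction on $n\leq j$ that
\begin{equation}\label{many}
\|(k-1)\varphi\mu_i\cdots\mu_{i+n-1}\|\leq2^{-n}\|\varphi\|
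\end{equation}
whenever $k\in T_n(r)$ and $\varphi$ is supported in $B_mE_i$, where $m\leq2(j-n)$ and $i\leq j-n+1$. For $n=1$ this follows from (\ref{one}), because $c^{-1}c'-1=c^{-1}((c'-1)-(c-1))$.

To pass from $n$ to $n+1$, let $e\in Q(r)$, $k\in T_n(r)$, $m\leq2(j-n-1)$ and $i\leq j-n$. We use the identity
$$ke\,([e,k]-1)=(e-1)(k-1)-(k-1)(e-1).$$
The element $\varphi_1=(k-1)\varphi\mu_i\cdots\mu_{i+n-1}$ has norm at most $2^{-n}\|\varphi\|$ by (\ref{many}). It is supported in $B_{m+2}E_{i+n}$, since $k\in B_2$. The element $\varphi_2=(e-1)\varphi\mu_i$ has norm at most $\frac14\|\varphi\|$ by (\ref{one}), and it is supported in $B_{m+1}E_{i+1}$. Applying (\ref{one}) to $\varphi_1$ and (\ref{many}) to $\varphi_2$, we obtain
\begin{align*}
\|([e,k]-1)\varphi\mu_i\cdots\mu_{i+n}\|
&\leq\|(e-1)\varphi_1\mu_{i+n}\|+\|(k-1)\varphi_2\mu_{i+1}\cdots\mu_{i+n}\|\\
&\leq2\cdot\tfrac14\cdot2^{-n}\|\varphi\| .
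\end{align*}
This proves (\ref{many}).

The probability measure $\mu=\mu_1\cdots\mu_j$ is supported in $D(u)$. By (\ref{many}) with $\varphi=1$, we have $\|(k-1)\mu\|\leq2^{-j}$ for all $k\in T_j(r)$. These elements generate $\Ad$, so
$$\|(g-1)\mu\|\leq2^{-j}\Delta_d<1\qquad\text{for all } g\in\Ad .$$
Let $\nu$ be the average of the measures $g\mu$, $g\in\Ad$. Then $\|\nu-\mu\|<1$, and hence $\nu(D(u))>1/2$. It remains to note that $\nu$ is a convex combination of the uniform measures on the two cosets of $\Ad$.
\end{proof}

We can now prove Theorem \ref{div}. Call a word $u$ {\it large} if $D(u)$ contains a whole coset of $\Ad$; in this case $G_u\supset\Ad$. If each of two sets contains more than half of a coset, then their product contains a coset. So the concatenation of two words given by Claim \ref{half} is large.

Since $ln(s)\geq800L_d\geq(5\cdot32+33)j^2\ell$, we can apply Claim \ref{half} six times and write $s$ as the product of a full element and three large words. Choose in this product a letter conjugate to $g$. Two of the large words, say $u'$ and $u''$, do not contain the chosen letter. Moving them to the two ends, we get $s=u'\cdot r\cdot u''$, where $\tau(r)$ contains the class of $g$ and an odd class.

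Write $r=x_c\cdot r_1$, where $c$ is conjugate to $g$. There is an odd permutation $o$ with $c^o\in Q(r)$: take $o=c$ if $c$ is odd, and an odd letter of $r_1$ otherwise. The coset contained in $D(u'')$ has an element which conjugates either $c$ or $c^o$ to $g$. By (\ref{push}), $r\cdot u''=r'\cdot x_g$ for some $r'$. Thus $s=x_g\cdot(u'\cdot r')^g$, and the group of the second factor contains $\Ad$. \qed

\section{Proof of Theorem \ref{main}}

We begin with some standard identities (cf.\ \cite{FV}, \cite{K1}).

\begin{claim}\label{id}
The following hold in $\Sigma_d$.
\begin{itemize}
\item[$(i)$] $s^{\alpha(s)}=s$.
\item[$(ii)$] If $\alpha(y)=\alpha(y')$, then $y\cdot r\cdot y'=y'\cdot r\cdot y$.
\item[$(iii)$] If $\alpha(z)=1$, then $z$ is central, $z^g\cdot s=z\cdot s$ for $g\in G_s$, and $z^g=z$ for $g\in G_z$.
\end{itemize}
\end{claim}

\begin{proof}
If $s=x_g\cdot s'$, then $s=s'\cdot x_g^{\alpha(s)}$. Doing this with each letter in turn gives $(i)$. For $(ii)$, put $a=\alpha(y)$. By (\ref{comm}) and $(i)$,
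$$y\cdot r\cdot y'=y\cdot y'\cdot r^a=y'\cdot y\cdot r^a=y'\cdot r\cdot y.$$
In $(iii)$, centrality and the equality $z\cdot x_g=z^g\cdot x_g$ follow from (\ref{comm}). They hold for every $z$ with product $1$, which gives the second assertion. Finally, if $z=x_g\cdot z'$, then $\alpha(z')=g^{-1}$, and so $z^g=z$ by $(i)$.
\end{proof}

\begin{claim}\label{block}
Among more than $16d$ nontrivial classes of $\Sd$, listed with repetitions, there are at most eight whose product contains the $3$-cycles.
\end{claim}

\begin{proof}
First, $C^4$ contains the $3$-cycles for every nontrivial class $C$. Indeed, let $\iota$ be a transposition which does not commute with $c\in C$. Then $c^{-1}c^\iota=\iota^c\iota\in C^2$ is a $3$-cycle or a double transposition. A $3$-cycle is a product of two $3$-cycles, and also of two double transpositions, since $d\geq5$.

Some $17$ of the given classes move the same number $m$ of points. If four of them consist of involutions, these four coincide and we are done. Otherwise $m\geq3$, and we can form seven pairs of classes which do not consist of involutions. We use the following special case of Corollary 4.4 and Lemma 4.5 of \cite{EKS}: the product of two fixed-point-free classes of $\mathcal S_m$, neither consisting of involutions, contains a cycle of length $m$ or $m-1$. Four of our pairs give the same length, and it remains to apply the first paragraph to the class of cycles of this length.
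\end{proof}

Next we consider words in $3$-cycles. Each $\kappa\in\tA$ is equal to $\ta(a)$ for such a word $a$ of even length at most $3d$. Indeed, an even permutation is a product of at most $d$ cycles of length $3$. Four more letters change the sign of $\ta$, because the lifts of a double transposition have order $4$. Three equal letters change the parity of the length.

We use Fried's theorem \cite[Theorem 1.3]{F}. It says that for $n\geq d\geq5$ the $n$-tuples of $3$-cycles which generate $\Ad$ and have product $1$ form two orbits under Hurwitz moves and conjugation by $\Ad$, and that $\ta$ distinguishes these orbits. By Claim \ref{id}$(iii)$, conjugation can be omitted here.

Put $M=20d$. A {\it pair word} is a concatenation of words $x_\theta\cdot x_{\theta^{-1}}$ in which the $\theta$ are $3$-cycles generating $\Ad$. Pair words of every even length at least $2d$ exist. A word in $3$-cycles is {\it standard} if it has length $M$ and is of the form $P\cdot a$, where $P$ is a pair word and $ln(a)\leq6d$. Every element of $\tA$ is the value of $\ta$ on a standard word.

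\begin{claim}\label{stand}
Two standard words with the same value of $\ta$ are equal in $\Sigma_d$.
\end{claim}

\begin{proof}
Let the words be $P\cdot a$ and $P'\cdot a'$, so that $\ta(a)=\ta(a')$. Let $\overline a$ be obtained from $a$ by inverting the letters and reversing their order. Choose a pair word $P_0$ of length $M-2\,ln(a)-ln(a')\geq2d$. By Fried's theorem, $P=P_0\cdot a'\cdot\overline a$ and $P'=P_0\cdot\overline a\cdot a$. Since $\overline a\cdot a$ is central, we get $P\cdot a=P'\cdot a'$.
\end{proof}

Put $\theta_0=(1,2,3)$, and fix any elements $y_1,\dots,y_M\in\Sigma_d$ with product $\theta_0$. The {\it shadow} of an expression
$$Y=y_1^{h_1}\cdots y_M^{h_M},\qquad h_i\in\Sd,$$
is the word $x_{\theta_1}\cdots x_{\theta_M}$, where $\theta_i=\theta_0^{h_i}$. We call $Y$ {\it admissible} if its shadow is standard and $h_1\cdots h_M$ is even. The value of $\ta$ on the shadow is the {\it weight} of $Y$; it is a lift of $\alpha(Y)$. All $3$-cycles are conjugate in $\Ad$, so every standard word is the shadow of an admissible expression.

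\begin{claim}\label{weight}
Let $Y$ and $Y'$ be admissible expressions of the same weight. If $r_1\cdot r_2$ contains an odd letter, then $r_1\cdot Y\cdot r_2=r_1\cdot Y'\cdot r_2$.
\end{claim}

\begin{proof}
By (\ref{comm}), it suffices to prove that $Y\cdot r=Y'\cdot r$ when $r$ contains an odd letter. Choose a standard word $x_{\theta_1}\cdots x_{\theta_M}$, on which $\ta$ is equal to the given weight, such that $\theta_1=\theta_0$, $\theta_2=\theta_0^{-1}$, and $\theta_3,\dots,\theta_M$ generate $\Ad$. Fix permutations $g_i$ with $\theta_0^{g_i}=\theta_i$, taking $g_1=1$ and $g_2=(1,2)$. For arbitrary $v_1,\dots,v_M\in\Sigma_d$ with product $\theta_0$ put
$$\Phi(v_1,\dots,v_M)=v_1^{g_1}\cdots v_M^{g_M}\cdot r .$$
The element $z=v_1^{g_1}\cdot v_2^{g_2}$ has product $1$, and the rest of this expression is full. By Claim \ref{id}$(iii)$, we may conjugate $z$ by any permutation without changing $\Phi$.

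Let $e\in\{1,2\}$ and $i\geq3$. Conjugate $z$ by $g_e^{-1}g_i$, interchange the factors $v_e^{g_i}$ and $v_i^{g_i}$ by Claim \ref{id}$(ii)$, and conjugate the first two factors back. The result is that $v_e$ and $v_i$ are interchanged. Hence $\Phi$ is symmetric in its arguments.

The centralizer of $\theta_0$ is $Z=\langle\theta_0\rangle\times S$, where $S$ is the symmetric group on $\{4,\dots,d\}$. Conjugation of $z$ by $h\in S$ replaces $v_1,v_2$ by $v_1^h,v_2^h$. By symmetry, $\Phi$ does not change if any two arguments are conjugated by the same element of $S$. The commutator of two such operations, on the arguments $1,2$ and $1,3$, conjugates $v_1$ alone by a commutator. So each argument can be conjugated separately by any even element of $S$. Also $v_i^{\theta_0}=v_i$ by Claim \ref{id}$(i)$. Altogether,
\begin{equation}\label{phi}
\Phi(v_1^{z_1},\dots,v_M^{z_M})=\Phi(v_1,\dots,v_M)
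\quad\text{if } z_i\in Z \text{ and } z_1\cdots z_M\in\Ad .
\end{equation}

By Claim \ref{stand}, Hurwitz moves carry the shadows of $Y$ and $Y'$ to the chosen standard word. By (\ref{comm}), the same moves can be made with the factors $y_i^{h_i}$. They permute these factors and multiply the exponents by $3$-cycles, which are even. Since $\Phi$ is symmetric, both $Y\cdot r$ and $Y'\cdot r$ therefore have the form $\Phi(y_1^{z_1},\dots,y_M^{z_M})$, where $z_i\in Z$ and $z_1\cdots z_M$ has the parity of $g_1\cdots g_M$. They are equal by (\ref{phi}).
\end{proof}

Let $W(\kappa)$ denote any admissible expression of weight $\kappa\in\tA$. By Claim \ref{weight}, the choice does not matter in a product whose other factors contain an odd letter.

\begin{claim}\label{pass}
Let $\tilde c,\tilde c'\in\tS$ be conjugate under $\tA$, and let $c,c'\neq1$ be their images in $\Sd$. For each $\kappa\in\tA$ and a suitable choice of the two admissible expressions,
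$$W(\kappa)\cdot x_{c'}=x_c\cdot W(\tilde c^{-1}\kappa\tilde c').$$
\end{claim}

\begin{proof}
Let $\tilde c'=\tilde c^\lambda$, $\lambda\in\tA$. Take words $a_1,a_2$ in $3$-cycles, of even lengths at most $3d$, with $\ta(a_1)=\kappa\lambda^{-1}$ and $\ta(a_2)=\lambda$. Take an admissible expression $Y_1\cdot Y_2$ with shadow $P\cdot a_1\cdot a_2$, where $P$ is a pair word and $Y_2$ corresponds to $a_2$. By (\ref{comm}),
$$Y_1\cdot Y_2\cdot x_{c'}=Y_1\cdot x_c\cdot Y_2=x_c\cdot Y_1^c\cdot Y_2 .$$
The shadow $P^c\cdot a_1^c\cdot a_2$ is standard, and $Y_1$ has an even number of factors $y_i^{h_i}$. So $Y_1^c\cdot Y_2$ is admissible. Its weight is $\tilde c^{-1}\kappa\lambda^{-1}\tilde c\lambda=\tilde c^{-1}\kappa\tilde c'$.
\end{proof}

Now let $t$ and $g$ be as in Theorem \ref{main}. Set aside one odd class of $t$, and also one nonsplit class if there is any. The length of $t$ is at least $1000d$, so we can apply Claim \ref{block} $M$ times to the other classes. We obtain elements $y_1,\dots,y_M$ with product $\theta_0$, of total length at most $160d$, such that
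$$t=\tau(y_1)+\dots+\tau(y_M)+t_0,$$
where $t_0$ contains the classes set aside.

Let $w$ be any element of type $t_0$. The permutation $g\alpha(w)^{-1}$ is even; let $\pm\kappa$ be its lifts. Then $W(\kappa)\cdot w$ and $W(-\kappa)\cdot w$ are full elements of type $t$ with product $g$. If all classes of $t$ are split, then $\ta(y_i)=\eta_i\ta(x_{\theta_0})$ for some signs $\eta_i$, and $\ta(W(\pm\kappa))=\pm\eta_1\cdots\eta_M\kappa$. So in this case the two elements have different lifting invariants. This proves the existence part of the theorem.

To prove uniqueness, let $s$ and $s'$ be full elements of type $t$ with product $g$. If all classes of $t$ are split, assume also that $\ta(s)=\ta(s')$. Fix a word representing an expression $W(1)$. By Theorem \ref{div}, its letters can be split off from $s$ and from $s'$ one after another. Indeed, the remaining element always has length at least $1000L_d-160d\geq800L_d$, and it stays full because $t_0$ contains an odd class. Thus
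$$s=W(1)\cdot x_{c_1}\cdots x_{c_n},\qquad s'=W(1)\cdot x_{c'_1}\cdots x_{c'_n}.$$
After Hurwitz moves we may assume that $c'_i$ is conjugate to $c_i$ for every $i$, and that $c_n$ is odd. There are lifts such that $\tilde c'_i$ is conjugate to $\tilde c_i$ in $\tS$ and
\begin{equation}\label{lift}
\tilde c_1\cdots\tilde c_n=\tilde c'_1\cdots\tilde c'_n .
\end{equation}
If all classes are split, this is our assumption. Otherwise we achieve (\ref{lift}) by changing, if necessary, the sign of one lift over a nonsplit class.

Suppose that $\tilde c'_i$ is not conjugate to $\tilde c_i$ under $\tA$. Then $c'_i$ is even, since $\tilde c'_i$ commutes with itself; in particular $i<n$. Move this letter unchanged to the position $n-1$. Pass it through the last letter by (\ref{rel}), and move the resulting letter unchanged back to the position $i$. We make the same moves with the lifts. They preserve (\ref{lift}), conjugate $\tilde c'_i$ by an odd element, and conjugate all the other lifts by elements of $\tA$. So we may assume that $\tilde c'_i$ and $\tilde c_i$ are conjugate under $\tA$ for all $i$.

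Put $\kappa_i=(\tilde c_1\cdots\tilde c_i)^{-1}\tilde c'_1\cdots\tilde c'_i\in\tA$. By Claims \ref{weight} and \ref{pass} and induction on $i$,
$$s'=x_{c_1}\cdots x_{c_i}\cdot W(\kappa_i)\cdot x_{c'_{i+1}}\cdots x_{c'_n}.$$
By (\ref{lift}) we have $\kappa_n=1$. Since $W(1)$ is central, $s'=s$. \qed

\section{Proof of Theorem \ref{low}}

Let $\beta_1,\dots,\beta_{n-1}$ be the standard generators of the braid group $\mathrm{Br}_n$. It acts on $n$-tuples of elements of any group by Hurwitz moves. We use two classical facts. The elements $\beta_1^2,\beta_2,\dots,\beta_{n-1}$ generate the subgroup $\mathrm{Br}_{1,n-1}$, of index $n$, of braids fixing the first position. The braid $\beta_1\cdots\beta_{n-1}\beta_{n-1}\cdots\beta_1$ acts trivially on conjugacy classes of tuples with product $1$. Hence $\mathrm{Br}_{1,n-1}$ and $\langle\beta_2,\dots,\beta_{n-1}\rangle$ induce the same group of permutations of these classes.

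The Hurwitz orbit of the tuple $(\beta_1,\dots,\beta_{n-1})$ itself has only $n^{n-2}$ elements \cite{H}. We shall map this tuple to a symmetric group of degree exponential in $n$.

Let $F$ be the class of $f=(1,2,3,4,5)$ in $\mathcal A_5$. It has $12$ elements, and $F\cap\langle f\rangle=\{f,f^{-1}\}$. Each element of $F$ has a unique lift of order $5$ to $\widetilde{\mathcal A}_5$. Let $n=2^k+2$, where $k$ is large and odd. Let $X$ be the set of $\mathcal A_5$-conjugacy classes of tuples $(f_1,\dots,f_n)\in F^n$ which generate $\mathcal A_5$ and whose lifts have product $1$. Put $d=|X|$.

Roberts and Venkatesh \cite[\S1.2 and Theorem 5.1]{RV} proved the following. Fix a nonabelian finite simple group and a nontrivial class in it. Consider the generating $n$-tuples from this class with product $1$ and a given lifting invariant, modulo the automorphisms preserving the class. For large $n$, the group $\mathrm{Br}_n$ induces on this set the alternating or the symmetric group. The automorphisms of $\mathcal A_5$ preserving $F$ are inner, so this applies to $X$. Moreover, $d\sim12^n/7200$ by \cite[\S\S3.5, 4.4]{RV}.

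Let $\sigma_i\in\Sd$ be the permutation of $X$ induced by $\beta_i$. All the $\sigma_i$ belong to one class $C$.

\begin{claim}\label{odd}
The permutation $\sigma_1$ is odd, has at least two fixed points, and has a cycle of length $3$.
\end{claim}

\begin{proof}
Each of the $120$ noncommuting pairs in $F\times F$ generates $\mathcal A_5$, so they form two conjugacy classes. These are represented by $(f,h)$ and $(f,h^{-1})$, where $h=(1,4,5,2,3)$, because $fh$ has order $5$ and $fh^{-1}$ has order $3$. Hence the noncommuting pairs with a given product $z$ form one orbit of the centralizer $\langle z\rangle$, of size $5$ or $3$. The braid $\beta_1$ preserves this orbit, and $\beta_1^2$ acts on it as conjugation by $z$. So $\beta_1$ permutes it cyclically. Therefore a point of $X$ with noncommuting $f_1,f_2$ lies on a cycle of $\sigma_1$ of odd length.

A tuple which begins with $f,h^{-1},h,f^{-1}$ gives a cycle of length exactly $3$, since its third and fourth entries have trivial common centralizer. The points with $f_1=f_2$ are fixed. Two different ones are given by tuples which begin with $f,f,f^{-1},f^{-1},h^{\pm1},h^{\mp1}$. In these examples the remaining entries are pairs $f,f^{-1}$.

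It remains to consider the points with $f_2=f_1^{-1}$. They lie on cycles of length exactly $2$, because an element centralizing $f_3$ has order $1$ or $5$ and cannot invert $f_1$. Let $A$ be the number of tuples $(f_3,\dots,f_n)\in F^{n-2}$ whose lifts have product $1$, and let $B$ be the number of those with all entries in $\{f,f^{-1}\}$. Normalizing $f_1=f$, we see that there are $(A-B)/5$ such points, and so $(A-B)/10$ cycles of length $2$.

A Klein four-subgroup of $\mathcal A_5$ acts freely on $F$ by conjugation, so $4$ divides $A$. The number $B$ is the sum of the $\binom{2^k}{i}$ over all $i$ such that $5$ divides $2^k-2i$. This condition excludes $i=0$ and $i=2^k$. The term with $i=2^{k-1}$ is congruent to $2$ modulo $4$, and all the other terms are divisible by $4$. Hence $(A-B)/10$ is odd.
\end{proof}

Thus $C$ is an odd class with $f_C\geq2$, and the $\sigma_i$ generate $\Sd$. Put $\delta=\sigma_1\cdots\sigma_{n-1}$ and $\delta'=\sigma_2\cdots\sigma_{n-1}$. Since $\delta\sigma_i\delta^{-1}=\sigma_{i+1}$, we have $\langle\sigma_1,\delta\rangle=\Sd$. The full twists on all the strands and on the last $n-1$ strands act trivially on $X$, so $\delta^n=(\delta')^{n-1}=1$. As $3$ does not divide $n$, the class $C'$ of $\delta^{-1}$ is different from $C$. The group $\langle\sigma_2,\dots,\sigma_{n-1}\rangle$ is the image of $\mathrm{Br}_{1,n-1}$. It has index at most $n<d$ in $\Sd$, so it contains $\Ad$.

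For each $g$ in the centralizer of $\delta'$ in $\Sd$ consider the word
$$w_g=x_{\sigma_1}\cdot(x_{\sigma_2}\cdots x_{\sigma_{n-1}})^g .$$
Its product is $\delta$, so it is full. No two of these words are conjugate as tuples. Indeed, a conjugating element must centralize $\sigma_1$ and $\delta$, so it is trivial, and $\sigma_2^g,\dots,\sigma_{n-1}^g$ determine $g$.

Since $(\delta')^{n-1}=1$, the permutation $\delta'$ has at least $d/n^2$ cycles of the same length. So there are at least $\lceil d/n^2\rceil!$ words $w_g$, which is more than $n^{n-2}$ for large $n$. On the other hand, the Hurwitz orbit of $w_1$ contains at most $n^{n-2}$ words. Hence some $w_g$ is not conjugate to any word in this orbit.

The full elements $x_{\delta^{-1}}\cdot w_1$ and $x_{\delta^{-1}}\cdot w_g$ have product $1$ and type $(n-1)C+C'$. Suppose that they are equal. Since $C'\neq C$, a braid taking one word to the other belongs to $\mathrm{Br}_{1,n-1}$. Up to conjugation, it acts as a braid in $\beta_2,\dots,\beta_{n-1}$. Then $w_g$ is conjugate to a word in the orbit of $w_1$, a contradiction. Thus $\HUR$ is reducible for $t=(n-1)C+C'$. Finally, $n-1>\log_{12}d$ for large $n$. \qed

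\end{document}
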